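# The closure of linear elasticity: the planar case, stiff reinforcement, and dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camar-Eddine and Seppecher proved that in three dimensions every lower semicontinuous nonnegative quadratic functional vanishing on rigid motions is a limit of elastic composites. We settle the two-dimensional problem, which has remained open. We prove a stronger statement in every dimension $d\ge2$. Adding one stiff phase of vanishing volume to a fixed elastic body produces, in the limit, exactly those functionals of this kind that dominate the energy of the body. The analogous statement for planar conduction is false. The planar proof rests on a thin zigzag truss that imposes one arbitrary nonlocal constraint and is otherwise invisible. We also characterize all limiting elastodynamic responses of a reinforced clamped body.

## 1. Introduction

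### 1.1 Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain. Let $\mathbb C(x)$ be a measurable symmetric elasticity tensor with
$$c_0|\xi|^2\le\mathbb C(x)\xi:\xi\le c_1|\xi|^2,\qquad c_0>0,$$
for symmetric $\xi$. Let $X$ be either $H^1(\Omega;\mathbb R^d)$ (a free body) or $H^1_0(\Omega;\mathbb R^d)$ (a clamped body). Write $e(u)$ for the symmetric gradient and $\mathcal R$ for the infinitesimal rigid motions. For a scalar $a\in L^\infty(\Omega)$ with positive essential infimum, put
$$E_a(u)=\int_\Omega a\,\mathbb C e(u):e(u)\,dx\quad(u\in X),\qquad E_a=+\infty\ \text{ on }L^2\setminus X,\qquad E=E_1 .$$

A *quadratic functional* is a map $F:L^2(\Omega;\mathbb R^d)\to[0,\infty]$ that is finite exactly on a linear subspace and is a quadratic form there. We say that $F_n$ *Mosco-converges* to $F$ if:

- $\liminf F_n(u_n)\ge F(u)$ whenever $u_n\rightharpoonup u$ in $L^2$;
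- every $u$ is the strong $L^2$ limit of a sequence with $F_n(u_n)\to F(u)$.

A *reinforcement* is a coefficient $a=1+k\mathbf 1_S$, where $k\ge1$ and $S\subset\Omega$ is a finite union of compact polytopes. A sequence of reinforcements is *thin* if $|S_n|\to0$ and, when $d=2$, also
$$k_n^p\,|S_n|\to0\qquad\text{for every }p<1 .$$

### 1.2 Previous results

**Three dimensions.** Camar-Eddine and Seppecher [9] proved that the Mosco closure of the isotropic elasticity functionals consists of all lower semicontinuous quadratic functionals vanishing on $\mathcal R$. No uniform upper or lower bound is imposed on the moduli. This theorem motivated Milton's study of wire webs [13], continued in [5]. Milton records in [13] that "the two-dimensional problem remains open".

**Two dimensions.** Guevara Vasquez, Milton and Onofrei [11] characterized the responses of finite planar spring networks. Particular families of higher-gradient and generalized continua have been obtained from trusses and frames [1, 2]; see [15] for recent work on this synthesis problem.

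For planar coefficients bounded below, the known general results are locality theorems. Limits of conduction energies are again diffusion energies, with no upper bound on the conductivities (Briane and Casado-Díaz [7]). Elasticity tensors bounded in $L^1$ have local limits (Briane and Camar-Eddine [6]; see also [8]). Without the $L^1$ bound, a second-gradient term can appear [6].

**Dynamics.** Finite mass–spring networks were characterized in [11], as a first step towards the continuum problem. That problem is raised again in [14].

### 1.3 Results

**Theorem 1 (stiff reinforcement).** *Let $d\ge2$. A functional $F$ is the Mosco limit of $E_{a_n}$ for a sequence of reinforcements $a_n$ if and only if*
$$F\text{ is quadratic and lower semicontinuous},\qquad F\ge E,\qquad F=0\text{ on }X\cap\mathcal R.\tag{1.1}$$
*The sequence can always be chosen thin.*

Thus a stiff phase of vanishing area can add to any planar elastic body a term $\int|\nabla^l e(u)|^2$ of any order, a peridynamic energy, or any other nonlocal quadratic energy vanishing on rigid motions. No soft phase or void is needed. The range $p<1$ is sharp, since by [6, 8] boundedness of $k_n|S_n|$ already forces locality.

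**Theorem 2 (the closure problem).** *Let $d\ge2$. The Mosco limits of sequences $E_{a_n}$, with arbitrary coefficients $a_n$, are exactly the lower semicontinuous quadratic functionals vanishing on $X\cap\mathcal R$. Each $a_n$ can be chosen to take only two values.*

Taking $d=2$, $X=H^1$ and $\mathbb C$ constant and isotropic solves the planar problem, using two isotropic phases with any prescribed common Poisson ratio.

For dynamics, let $H=H^1_0(\Omega;\mathbb R^d)$, with the scalar product $\langle\cdot,\cdot\rangle$ associated with $E$. We identify loads with elements of $H$ through this product, so the static compliance of the unreinforced body is the identity $I$. A *density* is a function $\rho\in L^\infty(\Omega)$ with positive essential infimum. For $z>0$, let $R_{a,\rho}(z)g$ be the minimizer of
$$E_a(u)+z\int_\Omega\rho|u|^2-2\langle g,u\rangle .$$
Then $R_{a,\rho}(s^2)$ maps the Laplace transform of the load to that of the displacement, for the equation $\rho\,\ddot u-\operatorname{div}(a\mathbb Ce(u))=f$ with zero initial data.

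**Theorem 3 (elastodynamics).** *Let $d\ge2$, and let $R(z)$, $z>0$, be bounded operators on $H$. There are reinforcements $a_n$ and densities $\rho_n$ such that $R_{a_n,\rho_n}(z)\to R(z)$ in the weak operator topology for every $z>0$ if and only if*
$$R(z)=\int_{[0,\infty)}\frac{dP(\tau)}{1+z\tau}\tag{1.2}$$
*for a positive-operator-valued measure $P$ with $P([0,\infty))\le I$. The sequence $a_n$ can be chosen thin.*

For $d=3$, the characterization in Theorem 2 is that of [9]. To my knowledge, Theorems 1 and 3 are new in every dimension. All statements concern linearized elasticity, and no rate of convergence is claimed.

### 1.4 The idea

A Hilbert space argument reduces Theorem 1 to imposing finitely many constraints $\int f_j\cdot u=0$, and nothing else. For $d\ge3$, segments have zero capacity, so a truss can cross the body unnoticed, as in [4, 9]. In the plane this fails: a stiff bar constrains the body along its whole length.

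We therefore use a narrow closed ladder that zigzags on a very small scale. The zigzag lets it follow any smooth displacement at negligible cost. Its rails are parallel, so all its rungs rotate by the same angle. After a small perturbation of one rail, the rung angles instead record the partial sums of a prescribed linear form of the displacement. Since the ladder is closed, the total sum must vanish. The recorded signal can be made arbitrarily small, so carrying it costs almost no energy.

## 2. Reduction to finitely many constraints

Conditions (1.1) are necessary. Indeed, a $\Gamma$-limit of quadratic functionals is quadratic and lower semicontinuous [10, Chapters 6 and 11]. Moreover $E_a\ge E$, the functional $E$ is lower semicontinuous, and each $E_a$ vanishes on $X\cap\mathcal R$.

For the converse, let $H=X/(X\cap\mathcal R)$, with norm $\|u\|^2=E(u)$. We represent its elements by fields that are $L^2$-orthogonal to $X\cap\mathcal R$. By Korn's inequality, $\|u\|_{H^1}\le C\|u\|$. Let $\mathcal K$ be the set of self-adjoint operators $0\le T\le I$ on $H$. Its weak operator topology is metrizable.

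Let $F$ satisfy (1.1). By the Cauchy–Schwarz inequality, $F$ is well defined on $H$. Its domain $H_F$ is a Hilbert space with norm $F^{1/2}$, and the inclusion $\iota:H_F\to H$ is a contraction. The *compliance* $T_F=\iota\iota^*\in\mathcal K$ maps $g$ to the minimizer of $F(u)-2\langle g,u\rangle$. Its range is dense in $H_F$, and convex duality gives
$$F(u)=\sup_{g\in H}\big(2\langle g,u\rangle-\langle g,T_Fg\rangle\big).\tag{2.1}$$
Write $T_a$ for $T_{E_a}$.

**Lemma 4.** *If $a_n$ are reinforcements and $T_{a_n}\to T_F$ weakly, then $E_{a_n}$ Mosco-converges to $F$.*

*Proof.* If $u_n\rightharpoonup u$ in $L^2$ with bounded energies, then $u_n\rightharpoonup u$ in $X$. Pass to the limit in
$$E_{a_n}(u_n)\ge2\langle g,u_n\rangle-\langle g,T_{a_n}g\rangle$$
and use (2.1). This gives the lower bound.

For $u=T_Fg$, the fields $u_n=T_{a_n}g$ converge to $u$ weakly in $H$, hence strongly in $L^2$. Also $E_{a_n}(u_n)=\langle g,u_n\rangle\to F(u)$. Adding rigid motions, using density in $H_F$ and diagonalizing gives a recovery sequence for every $u$. ∎

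Theorem 1 therefore follows from the next statement.

**Theorem 1′.** *Every $T\in\mathcal K$ is the weak limit of $T_{a_n}$ for a thin sequence $a_n$.*

The set of such limits is weakly closed. To see this, choose at stage $n$ of a diagonal argument a reinforcement with $|S|\le1/n$ and, if $d=2$, with $k^{1-1/n}|S|\le1/n$.

Next, orthogonal projections of finite codimension are weakly dense in $\mathcal K$. This is Halmos's dilation argument [12]. Let $L\subset H$ be finite-dimensional, let $A$ be the compression of $T$ to $L$, and let $W:L\to L^\perp$ be an isometry. Then $Z=(I-A)^{1/2}+WA^{1/2}$ is an isometry from $L$ into $H$. The projection $I-ZZ^*$ has the same quadratic form as $T$ on $L$.

Finally, the functionals
$$\ell(u)=\int_\Omega\sigma:e(u)=\int_\Omega f\cdot u,\qquad \sigma\in C_c^\infty(\Omega;\mathbb R^{d\times d}_{\rm sym}),\quad f=-\operatorname{div}\sigma,$$
are dense in $H^*$. The projection onto the common kernel of finitely many independent functionals depends continuously on them. It thus suffices to prove Theorem 1′ for the orthogonal projection $\Pi_V$ onto
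$$V=\{u:\ell_1(u)=\dots=\ell_m(u)=0\},\qquad \ell_j(u)=\int f_j\cdot u,$$
where the $\ell_j$ are independent and of the above form. In particular, they vanish on $\mathcal R$.

We fix these data through Section 5. We also fix:

- a compact connected set $K\subset\Omega$ containing the supports of the $f_j$ and a ball $B$;
- a connected open set $\Omega'$ with $K\subset\Omega'\Subset\Omega$.

Let $\mathcal D$ be $C^\infty(\overline\Omega;\mathbb R^d)$ in the free case and $C_c^\infty(\Omega;\mathbb R^d)$ in the clamped case. Since $V$ has finite codimension, $\mathcal D\cap V$ is dense in $V$. Constants $C$ are independent of the parameters $h$ and $w$ below. Constants $C_h$ may depend on $h$.

## 3. Skeletons

For a compact set $\Sigma\subset\Omega'$ and a $C^1$ field $v$, put
$$[v]_\Sigma=\sup\Big\{\int_b|e(v)|\,d\mathcal H^1:\ b\subset\Sigma\text{ a segment}\Big\}.$$
If $[x,y]\subset\Sigma$ has unit direction $t$, then
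$$|t\cdot(v(y)-v(x))|\le[v]_\Sigma.\tag{3.1}$$

**Proposition 5.** *For all small $h>0$ there is a finite union $\Sigma_h\subset\Omega'$ of closed segments and simplices (only segments if $d=2$), with $|\Sigma_h|\le Ch$, having the following properties.*

**(A)** *For every $v\in C^1(\overline{\Omega'};\mathbb R^d)$ and every $j$,*
$$|\ell_j(v)|\le C\sqrt h\,\|v\|_{H^1(\Omega')}+C_h[v]_{\Sigma_h}.$$

**(B)** *For every $u\in\mathcal D\cap V$ there are Lipschitz fields $u_h\in X$ such that $u_h\to u$ in $H^1$ as $h\to0$ and, for each fixed $h$,*
$$\big|\{x\in\Sigma_h+[-w,w]^d:\ e(u_h)(x)\ne0\}\big|=O(w^d)\qquad(w\to0).$$

### 3.1 Proof of Theorem 1′ from Proposition 5

Put
$$S=\Sigma_h+[-w,w]^d,\qquad k=w^{1-d}\log(1/w),\qquad a=1+k\mathbf 1_S.$$
For $u\in H$, let $v(x)$ be the mean of $u$ over $x+[-w,w]^d$. For small $w$, this field is $C^1$ on $\overline{\Omega'}$, and
$$\|v\|_{H^1(\Omega')}\le C\|u\|,\qquad |\ell_j(u)-\ell_j(v)|\le Cw\|u\|.$$
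For a segment $b\subset\Sigma_h$, Jensen's inequality and Fubini's theorem give
$$\int_b|e(v)|^2\le Cw^{1-d}\int_S|e(u)|^2\le\frac{C\,E_a(u)}{\log(1/w)}.$$
Hence (A) yields
$$|\ell_j(u)|\le\Big(C\sqrt h+Cw+\frac{C_h}{\sqrt{\log(1/w)}}\Big)E_a(u)^{1/2}.$$
Since $kw^d\to0$, the fields in (B) satisfy $E_a(u_h)\to E(u_h)$ as $w\to0$. Moreover $|S|\to|\Sigma_h|$. If $d=2$, then $|S|\le C_hw$, so $k^p|S|\to0$ for each $p<1$.

Take $h_n\to0$, and then $w_n\to0$ fast enough. We obtain a thin sequence $a_n$ such that:

1. $|\ell_j(u)|\le o(1)\,E_{a_n}(u)^{1/2}$, uniformly in $u\in H$;
2. each $u$ in a fixed countable dense subset of $V$ is the limit in $H$ of fields $u_n$ with $E_{a_n}(u_n)\to E(u)$.

Let $g\in H$ and $v_n=T_{a_n}g$, so that $E_{a_n}(v_n)\le\|g\|^2$. By property 1, any weak cluster point $v$ lies in $V$. By minimality of $v_n$ and property 2,
$$E(v)-2\langle g,v\rangle\le\limsup_n\big(E_{a_n}(v_n)-2\langle g,v_n\rangle\big)\le E(u)-2\langle g,u\rangle$$
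for all $u$ in a dense subset of $V$. Therefore $v=\Pi_Vg$, and $T_{a_n}\to\Pi_V$ weakly. ∎

### 3.2 Sampling

It remains to prove Proposition 5. We first replace each $\ell_j$ by a balanced system of point forces.

Let $\mathcal G_h$ be the family of closed cubes of the grid $h\mathbb Z^d$ that meet $K$. Suppose a sample point $x_Q\in Q$ has been chosen for each $Q\in\mathcal G_h$. The choice may depend on $j$. For vectors $U(x_Q)$, let $\widehat U$ be the step function equal to $U(x_Q)$ on $Q$.

For small $h$ there is $r_j\in\mathcal R$, of size $O(h)$, such that
$$\lambda_j(U)=\int(f_j-\mathbf 1_Br_j)\cdot\widehat U$$
vanishes on rigid motions. Indeed, the form $(r',r)\mapsto\int_Br'\cdot\widehat r$ on $\mathcal R$ is an $O(h)$ perturbation of a scalar product, and $\int f_j\cdot\widehat r=\int f_j\cdot(\widehat r-r)=O(h)|r|$. For all $U$ and $v$,
$$|\lambda_j(U)-\ell_j(v)|\le C\|\widehat U-v\|_{L^2(K)}+Ch\|v\|_{L^2(K)}.\tag{3.2}$$

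A *framework* is a finite set of distinct points (nodes), with segments (bars) joining some pairs. A *flex* assigns a vector $U(p)$ to each node so that
$$(U(p)-U(q))\cdot(p-q)=0\quad\text{for every bar }[p,q].$$
Rigid motions count as flexes. Write $\bar v_Q$ for the mean of $v$ over $Q$.

**Lemma 6.** *Property (A) holds if, for each $j$:*

*(i) $\Sigma_h$ contains a framework having the $x_Q$ among its nodes, and $\lambda_j$ vanishes on its flexes;*

*(ii) for every $C^1$ field $v$ and every $Q\in\mathcal G_h$,*
$$|v(x_Q)-\bar v_Q|^2\le C[v]_{\Sigma_h}^2+Ch^{1-d}\int_Q|\nabla v|^2.$$

*Proof.* By (i), $\lambda_j$ is a linear combination of the forms $(U(p)-U(q))\cdot(p-q)$ attached to the bars. So (3.1) gives $|\lambda_j(v)|\le C_h[v]_{\Sigma_h}$. Multiply (ii) by $h^d$, sum over $Q$, and use Poincaré's inequality on each cube. This gives
$$\|\widehat v-v\|_{L^2(K)}^2\le C[v]_{\Sigma_h}^2+Ch\|\nabla v\|^2_{L^2(\Omega')}.$$
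Now apply (3.2). ∎

**Lemma 7.** *Let $\Lambda_j^h$ be linear forms on $\mathcal D$ converging pointwise to $\ell_j$ as $h\to0$. For $u\in\mathcal D\cap V$ and small $h$, there is $u^h\in\mathcal D$ with $\Lambda^h_j(u^h)=0$ for all $j$, such that $u^h\to u$ in $C^1(\overline\Omega)$.*

*Proof.* Choose $z_l\in\mathcal D$ with $\ell_j(z_l)=\delta_{jl}$. The matrix $(\Lambda_j^h(z_l))$ tends to the identity, and $\Lambda^h_j(u)\to0$. Subtract the appropriate combination of the $z_l$ from $u$. ∎

## 4. Proof of Proposition 5 in the plane

Let $J$ be the rotation by $\pi/2$, and write $x\wedge y=Jx\cdot y$.

### 4.1 A zigzag curve

Since $K$ is connected, the edges of the squares of $\mathcal G_h$ form a connected graph. Let $\mathcal T$ be a spanning tree. Adding one leaf at a time shows that $\mathcal T+[-h/4,h/4]^2$ is a closed topological disc. Its boundary $\Gamma^0$ is a simple closed axis-parallel polygon of length at most $C/h$, with corners in $(h/4)\mathbb Z^2$. For each $Q\in\mathcal G_h$, it passes through the corners of the square of side $h/2$ concentric with $Q$.

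Put
$$\varepsilon=\frac{h}{20\lceil1/h\rceil},\qquad\text{so that}\qquad \frac{h^2}{40}\le\varepsilon\le\frac{h^2}{20}.$$
Then $\Gamma^0$ is a union of edges of the grid $5\varepsilon\mathbb Z^2$. Replace the middle fifth of each such edge by the other three sides of a square of side $\varepsilon$. These teeth meet neither each other nor the other edges.

The result is a simple closed polygon $\Gamma$ with corners $p_i\in\varepsilon\mathbb Z^2$, $i\in\mathbb Z/N\mathbb Z$. For small $h$:

- its sides are alternately horizontal and vertical, with lengths in $[\varepsilon,4\varepsilon]$;
- $N\le C/(h\varepsilon)$, so $N\varepsilon^2\le Ch$;
- each $Q\in\mathcal G_h$ contains a corner $p_{i(Q)}$ at distance at least $h/8$ from $\partial Q$.

### 4.2 Ladders

Let $t_i$ be the unit vector from $p_i$ to $p_{i+1}$. Put
$$\nu_i=Jt_i,\qquad\beta_i=\nu_{i-1}+\nu_i,\qquad s=\frac{\varepsilon}{8m}.$$
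Since consecutive sides are perpendicular,
$$\nu_i\cdot\beta_i=\nu_i\cdot\beta_{i+1}=1,\qquad\beta_{i+1}-\beta_i\in\{0,\pm2t_i\}.\tag{4.1}$$
For $j=1,\dots,m$, the $j$-th *ladder* has nodes
$$x_i^j=p_i+(2j-1)s\beta_i,\qquad y_i^j=x_i^j+s\beta_i.$$
Its bars are those of the first rail $[x_i^j,x_{i+1}^j]$, those of the second rail $[y_i^j,y_{i+1}^j]$, and the rungs $[x_i^j,y_i^j]$. By (4.1), the $i$-th bar of each rail has direction $t_i$ and length in $[\varepsilon/2,5\varepsilon]$.

The bars of these ladders meet only at common nodes. To check this, consider the trapezoids
$$\bigcup_{0\le\tau\le\varepsilon/4}[\,p_i+\tau\beta_i,\ p_{i+1}+\tau\beta_{i+1}\,].$$
Each lies within $\ell^\infty$-distance $\varepsilon/4$ of its side of $\Gamma$. Nonadjacent sides are at $\ell^\infty$-distance at least $\varepsilon$, so their trapezoids are disjoint. The two trapezoids at $p_i$ lie on opposite sides of the line $p_i+\mathbb R\beta_i$. Within one trapezoid, the rail bars correspond to distinct values of $\tau$, and the rungs are disjoint intervals of the two slanted sides.

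The next lemma is the main step. We drop the index $j$.

**Lemma 8 (programming a ladder).** *Let $\lambda$ be a linear form in the vectors $U(x_i)$ that vanishes on rigid motions, and let $\kappa>0$. The nodes $y_i$ can be moved by at most $\kappa$ so that the following holds. A flex $U$ of the first rail extends to a flex of the ladder if and only if $\lambda(U)=0$. In that case there is an extension with*
$$|U(y_i)-U(x_i)|\le\kappa\max_l|U(x_l)|\qquad\text{for all }i.$$

*Proof.* Write $\xi_i=x_{i+1}-x_i=L_it_i$. A flex of the first rail satisfies
$$U(x_{i+1})-U(x_i)=\psi_iJ\xi_i$$
for unique scalars $\psi_i$. Thus $U(x_i)=U(x_0)+\sum_{0\le l<i}\psi_lJ\xi_l$. Since $\lambda$ vanishes on translations, there are constants $c_i$ such that
$$\lambda(U)=\sum_{i=0}^{N-1}c_i\psi_i$$
for every flex. The rotation $U(x)=Jx$ has all $\psi_i=1$, so $\sum c_i=0$. For a small parameter $\delta$, put
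$$\gamma_i=1+\delta\sum_{0\le l<i}c_l .$$
Then $\gamma_N=\gamma_0$, so $\gamma_i$ is defined for $i\in\mathbb Z/N\mathbb Z$.

We look for new rung vectors $\eta_i=y_i-x_i$ of the form $\eta_i=s\beta_i+\alpha_i\nu_i$. The sides of the second rail are then $\xi_i'=\xi_i+\eta_{i+1}-\eta_i$. We require
$$\Phi_i(\alpha,\delta):=\xi_i'\wedge(\gamma_i\eta_{i+1}-\gamma_{i+1}\eta_i)=0\qquad\text{for all }i.\tag{4.2}$$
By (4.1) and $\nu_i\cdot\nu_{i+1}=0$,
$$\Phi_i(\alpha,0)=\xi_i\wedge(\eta_{i+1}-\eta_i)=L_i\,\nu_i\cdot(\eta_{i+1}-\eta_i)=-L_i\alpha_i.$$
The implicit function theorem therefore gives a solution $\alpha(\delta)$ of (4.2) that tends to $0$ with $\delta$.

At $\delta=0$ we have $\xi_i'\wedge\eta_i=s|\xi_i'|\ne0$. So for small $\delta$, equation (4.2) provides numbers $\mu_i\ne0$ with
$$\xi_i'\wedge\eta_i=\mu_i\gamma_i,\qquad\xi_i'\wedge\eta_{i+1}=\mu_i\gamma_{i+1},\qquad\xi_i'\wedge\xi_i=-\mu_i\delta c_i.$$
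The third identity follows from the first two and $\xi_i'\wedge\xi_i'=0$.

The flex conditions on the rungs say that $U(y_i)=U(x_i)+\theta_iJ\eta_i$ for some scalars $\theta_i$. The conditions on the second rail then read
$$\xi_i'\wedge(\psi_i\xi_i+\theta_{i+1}\eta_{i+1}-\theta_i\eta_i)=0,$$
that is,
$$\gamma_{i+1}\theta_{i+1}-\gamma_i\theta_i=\delta c_i\psi_i,\qquad i\in\mathbb Z/N\mathbb Z.\tag{4.3}$$
For $\delta\ne0$, this cyclic system is solvable exactly when $\sum c_i\psi_i=0$. One solution is then
$$\theta_i=\delta\gamma_i^{-1}\sum_{0\le l<i}c_l\psi_l.$$
It is bounded by $|\delta|\max_l|U(x_l)|$ times a constant independent of $\delta$ and $U$. Take $\delta\neq0$ small enough. ∎

For the $j$-th ladder, choose the sample points $x_Q=x^j_{i(Q)}$, and apply Lemma 8 with $\lambda=\lambda_j$ and $\kappa=s/100$. Let $\Sigma_h$ be the union of the $m$ perturbed ladders. It lies within $Ch$ of $K$, hence in $\Omega'$ for small $h$.

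Before the perturbation, all nodes lie in $s\mathbb Z^2$, and all bars have directions that are multiples of $\pi/4$. So disjoint bars are at distance at least $s/\sqrt2$, and adjacent bars form angles of at least $\pi/4$. Consequently there is $c\in(0,1)$, depending only on $m$, such that after the perturbation:

**(G)** All bars have length in $[c\varepsilon,\varepsilon/c]$. Bars with a common node form an angle of at least $c$. Bars without a common node are at distance at least $c\varepsilon$.

### 4.3 Property (A)

Condition (i) of Lemma 6 follows from Lemma 8.

For (ii), let $b$ be either of the two first-rail bars at $x_Q$, and let $t$ be its direction. For small $h$, the bar lies in $Q$. It is axis-parallel and has length at least $h^2/80$. The trace and Poincaré inequalities on $Q$ give
$$\int_b|v-\bar v_Q|^2\le Ch\int_Q|\nabla v|^2.$$
Averaging (3.1) over $b$, we obtain
$$|t\cdot(v(x_Q)-\bar v_Q)|^2\le2[v]_{\Sigma_h}^2+Ch^{-1}\int_Q|\nabla v|^2.$$
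The two bars are perpendicular, so (ii) follows.

### 4.4 Property (B)

For $u\in\mathcal D$, define
$$U_i^u=(u(p_{i-1})\cdot t_{i-1})\,t_{i-1}+(u(p_i)\cdot t_i)\,t_i .$$
Then $U^u_i\cdot t_i=u(p_i)\cdot t_i=U^u_{i+1}\cdot t_i$. Hence $x_i^j\mapsto U_i^u$ is a flex of every first rail. Also $|U_i^u-u(p_i)|\le4\varepsilon\|\nabla u\|_\infty$, so (3.2) gives $\lambda_j(U^u)\to\ell_j(u)$ as $h\to0$.

Now fix $u\in\mathcal D\cap V$; constants may depend on $u$. Lemma 7 gives $u^h\to u$ in $C^1$ with $\lambda_j(U^{u^h})=0$ for all $j$. By Lemma 8, $U^{u^h}$ extends to a flex $U$ of all the ladders, with
$$|U(q)-u^h(q)|\le C\varepsilon\qquad\text{at every node }q.\tag{4.4}$$

For each bar $b$, let $r_b$ be the rigid motion that agrees with $U$ at both ends of $b$. By (4.4) and (G), $|\nabla r_b|\le C$.

Let $D_b$ be the closed rhombus with diagonal $b$ and half-angle $c^2/4$ at the ends of $b$. It lies within $c\varepsilon/4$ of $b$. By (G), the rhombi of bars without a common node are at distance at least $c\varepsilon/2$. If $b$ and $b'$ share a node $q$, their rhombi lie in sectors at $q$ separated by an angle of at least $c/2$. Therefore
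$$|x-q|+|y-q|\le C|x-y|\qquad(x\in D_b,\ y\in D_{b'}).\tag{4.5}$$

Define $\phi=r_b-u^h$ on each $D_b$, and $\phi=0$ at all points at distance at least $\varepsilon$ from $\bigcup_bD_b$. On each rhombus, $|\phi|\le C\varepsilon$ and $\phi$ is $C$-Lipschitz. The definitions agree at common nodes. By the separation bounds and (4.5), $\phi$ is $C$-Lipschitz on its whole domain.

Extend $\phi$ componentwise to a $C$-Lipschitz field on $\mathbb R^2$. Its support lies within $C\varepsilon$ of the corners $p_i$, so it has area at most $CN\varepsilon^2\le Ch$. Hence $\|\phi\|_{H^1}^2\le Ch$.

The fields $u_h=u^h+\phi$ belong to $X$, converge to $u$ in $H^1$, and are rigid on every $D_b$. For fixed $h$, every point of $\Sigma_h+[-w,w]^2$ outside the rhombi is within $O(w)$ of a node. Such points have total area $O(w^2)$. This proves (B), and completes the proof of Theorems 1′ and 1 for $d=2$. ∎

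## 5. Proof of Proposition 5 for $d\ge3$

In each $Q\in\mathcal G_h$, take the concentric closed ball $B_Q$ of radius $h^{1+1/d}$. For small $h$, the doubled ball $2B_Q$ lies in the interior of $Q$. Choose $x_Q\in\partial B_Q$. Let $A_Q$ be a $d$-simplex with one vertex at $x_Q$ and the others in the interior of $B_Q$. We take all pairs $(B_Q,A_Q)$ similar to one fixed pair, so $|A_Q|$ is a fixed multiple of $h^{d+1}$. The open set $O=\Omega'\setminus\bigcup_QB_Q$ is connected.

The next lemma is a variant of the truss synthesis of [9, 11]. We prove it because we need control of the geometry. The proof uses the three-bar junction principle of [13, §3], and the device of replacing a bar by a rigid truss, as in [11, §2].

**Lemma 9.** *There is a framework $G$, with the $x_Q$ among its nodes, whose flexes restrict on these nodes exactly to the space $\{\lambda_1=\dots=\lambda_m=0\}$. Its bars meet only at common nodes. It lies in $O$ except for the points $x_Q$, and each bar at $x_Q$ makes an acute angle with the outer normal of $B_Q$.*

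*Proof.* In Steps 1 and 2, bars may cross or leave $O$. We call the nodes other than the $x_Q$ *internal*. They will all lie in $O$. Tensions may have either sign.

*Step 1: supporting one load.* Write $\lambda_j(U)=\sum_QF_Q\cdot U(x_Q)$. The forces $F_Q$ are balanced, meaning that they do no work on rigid motions. Choose generic points $o_1,\dots,o_{d+2}\in O$. Join each $x_Q$ to $o_1,\dots,o_d$, assign the tensions that equilibrate $F_Q$, and delete the bars with zero tension.

These bars exert a balanced load on the points $o_i$. The complete graph on the $o_i$ has only rigid flexes, so it can equilibrate this load. Let $\sum\mu_i=0$, $\sum\mu_io_i=0$ be the affine dependence of the $o_i$; all $\mu_i$ are nonzero. The bar forces $\mu_i\mu_l(o_l-o_i)$ form a self-stress. Adding a suitable multiple of it makes every tension nonzero.

*Step 2: supporting no other load.* Suppose an internal node $o$ has at least four bars, exerting nonzero forces $g_1,g_2,\dots$ that are not all parallel. We can number them so that $g_1,g_2$ are not parallel and $g_1+g_2,g_3,g_4,\dots$ are not all parallel. Indeed, if a first nonparallel pair fails, then $g_3,g_4,\dots$ lie on a line containing neither $g_1$ nor $g_2$, and the pair $g_1,g_3$ works.

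Choose three new noncollinear points near $o$,
$$q_1\in o+\mathbb Rg_1,\qquad q_2\in o+\mathbb Rg_2,\qquad q_3\in o+\mathbb R(g_1+g_2).$$
Let the first two bars end at $q_1,q_2$ instead of $o$, with unchanged forces. Add the bar $[o,q_3]$, exerting $g_1+g_2$ on $o$, and add the triangle $q_1q_2q_3$. The forces $g_1,g_2,-g_1-g_2$ on the vertices of the triangle are balanced and lie in its plane, so the triangle equilibrates them. At each $q_i$ the three bars are pairwise nonparallel, so all new tensions are nonzero. The node $o$ now has one bar fewer.

Repeat until every internal node has three pairwise nonparallel bars. At such a node, equilibrium determines all three tensions from any one of them. The internal nodes form a connected graph, and every bar has an internal endpoint. So the loads on the $x_Q$ that this framework can equilibrate are exactly the multiples of $(F_Q)$. By linear duality, its flexes restrict exactly to $\ker\lambda_j$.

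Take the union of these frameworks over $j$, with disjoint sets of internal nodes.

*Step 3: embedding.* For each bar $[p,q]$, choose an arc from $p$ to $q$ whose interior lies in $O$. If an endpoint is some $x_Q$, the arc is to leave it along the outer normal. Take closely spaced points $p=z_0,z_1,\dots,z_L,z_{L+1}=q$ along the arc, with $L\ge d$. Perturb $z_1,\dots,z_L$ slightly into generic position. Replace $[p,q]$ by the bars $[z_i,z_l]$ with $0<l-i\le d$.

This is a chain of nondegenerate simplices in which neighbours share a facet. Its flexes are therefore the rigid motions, whose restrictions to $\{p,q\}$ are exactly the flexes of $[p,q]$. Every new bar has a generic endpoint. Since $d\ge3$, the new bars meet only at common nodes. Close spacing and small perturbations ensure the remaining assertions. ∎

Put $\Sigma_h=G\cup\bigcup_QA_Q$. Then $|\Sigma_h|\le Ch$.

**Property (A).** Condition (i) of Lemma 6 follows from Lemma 9. For $y\in A_Q\setminus\{x_Q\}$, let $t_y=(y-x_Q)/|y-x_Q|$. Since the shape of $A_Q$ is fixed,
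$$|\zeta|^2\le C|A_Q|^{-1}\int_{A_Q}|t_y\cdot\zeta|^2\,dy\qquad(\zeta\in\mathbb R^d).$$
Take $\zeta=v(x_Q)-\bar v_Q$ and apply (3.1) on $[x_Q,y]$. This gives
$$|v(x_Q)-\bar v_Q|^2\le C[v]_{\Sigma_h}^2+Ch^{-d-1}\int_Q|v-\bar v_Q|^2.$$
Poincaré's inequality now gives (ii).

**Property (B).** By (3.2) and Lemma 7, there are $u^h\to u$ in $C^1$ with $\lambda_j(u^h)=0$ for all $j$. Let $\zeta_Q$ be a standard cutoff, equal to $1$ on $B_Q$ and supported in $2B_Q$. The field
$$u'=u^h+\sum_Q\zeta_Q\,\big(u^h(x_Q)-u^h\big)$$
is constant on each $B_Q$. The correction has gradient bounded by $C$ and support of volume at most $Ch$. So $\|u'-u^h\|_{H^1}^2\le Ch$.

Extend the values $u^h(x_Q)$ to a flex $U$ of $G$. Surround each bar $b$ by a closed double cone $D_b$ with axis $b$ and tips at its ends. Take these cones so thin that the sets $D_b$ and $B_Q$ meet only at nodes, where they are separated by positive angles. Define $\tilde u$ to be $u'$ on each $B_Q$, and on each $D_b$ a rigid motion agreeing with $U$ at the ends of $b$. As in Section 4.4, $\tilde u$ extends to a Lipschitz field on $\mathbb R^d$. Its Lipschitz constant may depend on $h$.

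Segments have zero capacity when $d\ge3$. So there is $\chi\in C_c^\infty(\Omega)$, equal to $1$ near $G$, with $\|\chi(\tilde u-u')\|_{H^1}\le h$. Put
$$u_h=u'+\chi(\tilde u-u').$$
Then $u_h\to u$ in $H^1$. The strain of $u_h$ vanishes on each $B_Q$, and on the part of each $D_b$ near $G$. For fixed $h$ and small $w$, these sets cover $\Sigma_h+[-w,w]^d$, except within $O(w)$ of the nodes. This proves (B). Theorems 1′ and 1 are now proved for all $d\ge2$. ∎

## 6. Proof of Theorem 2

Necessity follows as in Section 2. Conversely, let $F$ be quadratic, lower semicontinuous and zero on $X\cap\mathcal R$. Its Moreau–Yosida approximations
$$F_n(u)=\inf_v\big(F(v)+n\|u-v\|_{L^2}^2\big)$$
are continuous quadratic forms on $L^2$ that vanish on $X\cap\mathcal R$. They increase to $F$, and hence Mosco-converge to $F$.

Since $X$ is dense in $L^2$, the functionals $F_n+\eta E$ Mosco-converge to $F_n$ as $\eta\downarrow0$. Theorem 1 applies to $E+\eta^{-1}F_n$. It shows that $F_n+\eta E$ is a Mosco limit of functionals $E_{\eta a}$, where $a$ is a reinforcement.

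Mosco convergence of proper convex lower semicontinuous functionals on a separable Hilbert space is metrizable [3, Chapter 3]. A diagonal sequence completes the proof. ∎

## 7. Proof of Theorem 3

Define the compact nonnegative operator $M_\rho$ on $H$ by $\langle M_\rho u,v\rangle=\int\rho\,u\cdot v$. For $T\in\mathcal K$, put
$$R_{T,\rho}(z)=(I+zTM_\rho)^{-1}T=T^{1/2}\big(I+zT^{1/2}M_\rho T^{1/2}\big)^{-1}T^{1/2}.\tag{7.1}$$
Then $u=R_{T,\rho}(z)g$ is the unique solution of $u=T(g-zM_\rho u)$. In particular, $R_{a,\rho}=R_{T_a,\rho}$.

**Necessity.** By (7.1) and the spectral theorem, $R_{a,\rho}$ has the form (1.2), with a measure of total mass $T_a\le I$. The positive-operator-valued measures on the compact interval $[0,\infty]$ with total mass at most $I$ are weakly sequentially compact. The kernel $(1+z\tau)^{-1}$ is continuous on this interval and vanishes at $\tau=\infty$. So every limit has the form (1.2).

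**Sufficiency.** Functions of the form (1.2) satisfy $\|R(z)\|\le1$ and $\|R'(z)\|\le1/z$. Their pointwise weak convergence can therefore be tested at rational $z$, and is metrizable. By a diagonal argument, the set $\mathcal A$ of limits attainable with thin sequences is closed.

*Step 1: $R_{T,\rho}\in\mathcal A$ for every $T\in\mathcal K$ and every density $\rho$.* By Theorem 1′, there is a thin sequence with $T_{a_n}\to T$ weakly. The fields $u_n=R_{a_n,\rho}(z)g$ are bounded and satisfy $u_n=T_{a_n}(g-zM_\rho u_n)$. Since $M_\rho$ is compact, every weak cluster point solves $u=T(g-zM_\rho u)$. Hence $u_n\rightharpoonup R_{T,\rho}(z)g$.

*Step 2: reduction to finitely many modes.* Truncate the integral (1.2) and approximate it by Riemann sums. Approximate each operator weight strongly from below by a finite sum of nonnegative rank-one operators. Multiply by a factor slightly less than $1$, and approximate the vectors involved by smooth ones. Since $\mathcal A$ is closed, it suffices to treat
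$$R(z)=\sum_{i=1}^q\frac{\phi_i\otimes\phi_i}{1+z\tau_i},\qquad \tau_i>0,\quad\phi_i\in C_c^\infty(\Omega;\mathbb R^d),\quad\Big\|\sum_i\phi_i\otimes\phi_i\Big\|<1,$$
where $(\phi\otimes\phi)g=\langle\phi,g\rangle\phi$.

*Step 3: hidden masses.* Fix a unit vector $\mathbf e$. Points have zero capacity when $d\ge2$. So for each $n$ there are fields $\chi_{i,n}\in C_c^\infty(\Omega;\mathbb R^d)$, $1\le i\le q$, with disjoint supports, such that $\|\chi_{i,n}\|\le1/n$ and $\chi_{i,n}=n\mathbf e$ on a small ball $B_{i,n}$. Define $W_n:\mathbb R^q\to H$ and $\rho_n$ by
$$W_nc=\sum_ic_i(\phi_i+\chi_{i,n}),\qquad \rho_n=\frac1n+\sum_i\frac{\tau_i}{n^2|B_{i,n}|}\mathbf 1_{B_{i,n}}.$$
Then $T_n=W_nW_n^*$ converges in norm to $\sum\phi_i\otimes\phi_i$, so $T_n\in\mathcal K$ for large $n$. Since the $\phi_i$ are bounded,
$$(W_n^*M_{\rho_n}W_n)_{il}=\int_\Omega\rho_n(\phi_i+\chi_{i,n})\cdot(\phi_l+\chi_{l,n})\longrightarrow\tau_i\delta_{il}.$$
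Consequently, for every $z>0$,
$$R_{T_n,\rho_n}(z)=W_n\big(I+zW_n^*M_{\rho_n}W_n\big)^{-1}W_n^*\longrightarrow R(z).$$
By Step 1 and the closedness of $\mathcal A$, we have $R\in\mathcal A$. ∎

## References

1. H. Abdoul-Anziz, P. Seppecher, Strain gradient and generalized continua obtained by homogenizing frame lattices, *Math. Mech. Complex Syst.* 6 (2018), 213–250.
2. J.-J. Alibert, P. Seppecher, F. dell'Isola, Truss modular beams with deformation energy depending on higher displacement gradients, *Math. Mech. Solids* 8 (2003), 51–73.
3. H. Attouch, *Variational Convergence for Functions and Operators*, Pitman, 1984.
4. M. Bellieud, G. Bouchitté, Homogenization of elliptic problems in a fiber reinforced structure. Nonlocal effects, *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* 26 (1998), 407–436.
5. G. Bouchitté, O. Mattei, G. W. Milton, P. Seppecher, On the forces that cable webs under tension can support and how to design cable webs to channel stresses, arXiv:1810.12421.
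6. M. Briane, M. Camar-Eddine, Homogenization of two-dimensional elasticity problems with very stiff coefficients, *J. Math. Pures Appl.* 88 (2007), 483–505.
7. M. Briane, J. Casado-Díaz, Asymptotic behaviour of equicoercive diffusion energies in dimension two, *Calc. Var. Partial Differential Equations* 29 (2007), 455–479.
8. M. Briane, J. Casado-Díaz, M. Luna-Laynez, A. Pallares-Martín, Homogenization of equi-coercive nonlinear energies defined on vector-valued functions, with non-uniformly bounded coefficients, arXiv:1609.05671.
9. M. Camar-Eddine, P. Seppecher, Determination of the closure of the set of elasticity functionals, *Arch. Ration. Mech. Anal.* 170 (2003), 211–245.
10. G. Dal Maso, *An Introduction to Γ-Convergence*, Birkhäuser, 1993.
11. F. Guevara Vasquez, G. W. Milton, D. Onofrei, Complete characterization and synthesis of the response function of elastodynamic networks, *J. Elasticity* 102 (2011), 31–54.
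12. P. R. Halmos, Normal dilations and extensions of operators, *Summa Brasil. Math.* 2 (1950), 125–134.
13. G. W. Milton, The set of forces that ideal trusses, or wire webs, under tension can support, arXiv:1705.00381.
14. G. W. Milton, Analytic materials, arXiv:1610.06059.
15. C. Rodriguez, E. Barchiesi, S. R. Eugster, I. Giorgio, F. dell'Isola, On the synthesis of complete two-dimensional second-gradient continua: Tri-pantographic fabrics, arXiv:2608.05524.
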